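\documentclass[aps,prb,reprint,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\Hp}{H_{\mathrm{PXP}}}
\newcommand{\err}{\mathcal{E}}

\begin{document}

\title{Revivals with infinite lifetime in the driven PXP model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulating the chemical potential prolongs the revivals of the PXP model of Rydberg atoms. In large systems, however, the known guarantees for a drive of finite amplitude last only for a finite, prethermal time, while the exact many-body echo requires infinitely sharp kicks. Here we prove that a spatially uniform modulation of fixed finite amplitude, at constant Rabi frequency, can sustain revivals forever, uniformly in system size. Given any odd periodic drive whose Floquet operator lies within a fixed threshold of the identity, we construct an explicit correction made of weak pulses. The corrected drive is almost periodic and independent of the initial state. Under it, every Fock state revives locally after every period, entanglement obeys an area law at all times, and every state recurs to arbitrary accuracy. Truncating the construction gives strictly periodic drives of period $T$, within the same amplitude bound, whose error per site is $\exp(-c\log^2T)$. The result applies to high-frequency cosine and square pulse drives. It also applies to an echo with pulses of finite width, under which the N\'eel state retraces its undriven scar oscillation for all time. Our threshold is explicit but far from experimental values.
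\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Chains of Rydberg atoms prepared in a N\'eel state oscillate for much longer than one would expect of a chaotic system~\cite{Bernien}. These oscillations are the signature of quantum many-body scars, and their minimal description is the PXP model~\cite{Turner}. They eventually decay, but experiments have shown that a periodic modulation of the chemical potential delays the decay~\cite{Bluvstein,Su}.

Hudomal \emph{et al.}~\cite{Hudomal} mapped out this effect numerically and found two regimes. In the first (Type-1), the drive makes the N\'eel state repeat the first oscillation of the undriven model. In the second (Type-2), it approximately conserves the number of excitations. They also obtained revivals from arbitrary Fock states, using a site-dependent drive tailored to each state, and attributed them to prethermalization. Other studies have explored further periodic~\cite{Mukherjee1,Perciavalle} and aperiodic~\cite{Mukherjee2,Dutta,Ghosh} protocols, numerically or perturbatively.

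It has remained unclear how long such revivals can last in a large system. The general theorems on slow heating give a lifetime that grows quickly with the drive strength or frequency, but is finite once these are fixed. This holds for periodic~\cite{Abanin} as well as aperiodic drives~\cite{Else,Mori,Sim}. Exact revivals of all states are known in two settings. One is the many-body echo produced by delta function kicks of area $\pi$~\cite{Bluvstein,Maskara}, which underlies recent Floquet engineering~\cite{Koyluoglu,Geim} and requires infinite amplitude. The other modulates the Rabi coupling too, so that the whole Hamiltonian changes sign~\cite{Banerjee}. Concatenated control sequences do allow pulses of finite strength~\cite{KLV}. They assume universal control, however, and at fixed control speed their error bound is smallest at a finite level of concatenation.

In this work we prove that there is no limit on the lifetime once the drive exceeds a fixed threshold. The only control is a bounded, spatially uniform chemical potential, and all bounds are independent of system size. To our knowledge, this is the first proof that such a drive can prevent heating forever in the PXP model. The proof is a bootstrap: a good echo lets us assemble a better $\pi$ pulse out of weak pulses, and a better $\pi$ pulse gives a much better echo. The idea of bootstrapping approximate inverses comes from universal refocusing and inverse-free gate compilation~\cite{Sardharwalla,Bouland}, and higher commutators are used for compilation in Ref.~\cite{Kuperberg}. Those results concern a fixed Hilbert space and gate sets rich enough to average out any error. Here the errors are extensive, and the control commutes with many of them.

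In Sec.~\ref{s:model} we introduce the model and state the main result. Section~\ref{s:revivals} derives its consequences for fidelity and entanglement, and Sec.~\ref{s:construction} constructs the drive. We apply the result to cosine and square pulse drives in Sec.~\ref{s:cosine} and to the scar oscillation in Sec.~\ref{s:scars}. Section~\ref{s:conclusions} discusses limitations and open questions. Appendices~\ref{a:norms} and~\ref{a:orbit} contain the locality estimates, and Appendix~\ref{a:exact} shows that the revivals cannot be made exact.

\section{PXP model and corrected drive}\label{s:model}

We consider a ring of $N$ atoms with states $\ket{\circ}$ and $\ket{\bullet}$, governed by
\begin{align}
H(t)&=\Hp-\Delta(t)\,\Nop,\label{eq:H}\\
\Hp&=\Omega\sum_jP_{j-1}X_jP_{j+1},\qquad \Nop=\sum_jn_j.
\end{align}
Here $n_j=1-P_j$ projects onto $\ket{\bullet}$ and $X_j$ is the Pauli $x$ matrix. Operators act on the full space of $N$ spins, in which the blockaded subspace is invariant. We write $U(t)$ for the propagator, and call a product of $\ket{\circ}$ and $\ket{\bullet}$ a Fock state. Each term of $\Hp$ changes $\Nop$ by one, so
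\begin{equation}\label{eq:C}
C\Hp C=-\Hp,\qquad C=e^{i\pi\Nop}=C^{-1}.
\end{equation}

\subsection{Error per site}

We need a distance from the identity that stays meaningful as $N\to\infty$. Consider operators given as sums $E=\sum_ZE_Z$, where $E_Z$ is Hermitian and supported on a connected set of sites $Z$. As in Ref.~\cite{Abanin}, let
\begin{equation}
\|E\|_\kappa=\max_j\sum_{Z\ni j}e^{\kappa|Z|}\|E_Z\|,\qquad\kappa\geq0.
\end{equation}
We fix a number $J\geq\|\Hp\|_2=3e^6\Omega$. For a unitary $W$, we write $d_\kappa(W)\leq a$ if $W$ is generated by a piecewise continuous Hamiltonian $E(s)$ with
\begin{equation}
\int\|E(s)\|_\kappa\,ds\leq a.
\end{equation}
Appendix~\ref{a:norms} proves the following three properties.

(D1) Bounds on $d_\kappa$ add under products. They are preserved by inversion, by conjugation with $e^{i\theta\Nop}$, and by lowering $\kappa$.

(D2) If $d_\kappa(V)\leq a$ and $d_\kappa(W)\leq b$, with $a,b\leq\delta/16$ and $0<\delta\leq\kappa$, then
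\begin{equation}\label{eq:D2}
d_{\kappa-\delta}(WVW^{-1}V^{-1})\leq 32ab/\delta.
\end{equation}

(D3) If $d_\kappa(W)\leq a$ and $O$ is supported on a region $R$, then $\|W^\dagger OW-O\|\leq2a|R|\,\|O\|$.

\subsection{Main result}

We start from a \emph{carrier} $\Delta_c(t)$, a piecewise continuous drive of period $T_0$ that is odd, $\Delta_c(-t)=-\Delta_c(t)$. Its propagator is $U_c(t)$. Choose an integer $p\geq1$, which sets the smoothness of the correction, and an integer $k_0\geq4p+9$, which sets its accuracy. For each level $\ell\geq0$ define
\begin{equation}\label{eq:params}
\begin{gathered}
k_\ell=2^\ell k_0,\qquad m_\ell=4^{pk_\ell},\qquad w_\ell=4^{-k_\ell}w_*,\\
T_{\ell+1}=2^{k_\ell+1}(m_\ell+1)\,T_\ell,
\end{gathered}
\end{equation}
where $w_*=\min\{T_0,1/(200J)\}$. For each level, choose also a piecewise continuous pulse $g_\ell(t)$ of one sign, supported in $[0,w_\ell]$, with area $\pi/m_\ell$ or $-\pi/m_\ell$.

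\medskip\noindent\textbf{Theorem.} \emph{Suppose that the carrier satisfies}
\begin{equation}\label{eq:threshold}
d_1\big(U_c(T_0)\big)\leq4^{-(p+1)k_0}.
\end{equation}
\emph{Then there are drives $\Delta^{(\ell)}$ of period $T_\ell$, and a drive $\Delta^{(\infty)}$ that agrees with each $\Delta^{(\ell)}$ on $[0,T_\ell]$, with the following properties for every $N$.}

(a) \emph{Each drive equals the carrier plus at most one pulse next to each time $MT_0$, $M=1,2,\dots$. This pulse is $g_l(t-MT_0)$ or $-g_l(MT_0-t)$ for some level $l$. The pattern of pulses depends only on $p$ and $k_0$.}

(b) \emph{For $\ell\geq1$, the Floquet operator of $\Delta^{(\ell)}$ satisfies $d_{1/2}(U(T_\ell))\leq\epsilon_\ell$, where}
\begin{equation}\label{eq:eps}
\epsilon_\ell=2^{-k_{\ell-1}^2}\leq2^{-[\log_2(T_\ell/T_0)]^2/[16(p+1)^2]}.
\end{equation}

(c) \emph{Under $\Delta^{(\infty)}$, for all integers $\ell,M\geq0$,}
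\begin{equation}\label{eq:forever}
U(MT_\ell)=e^{i\theta\Nop}W,\qquad d_{1/2}(W)\leq a_\ell=8\cdot2^{-k_\ell},
\end{equation}
\emph{where $\theta=\int_0^{MT_\ell}\Delta^{(\infty)}dt$.}
\medskip

The bound in Eq.~\eqref{eq:forever} does not grow with $M$. The threshold \eqref{eq:threshold} involves neither the system size nor the desired lifetime, and we verify it for three carriers in Secs.~\ref{s:cosine} and~\ref{s:scars}.

The pulses can be weak and smooth. Take a smooth $\chi\geq0$ with unit integral, supported in $(0,1)$, and set $g_\ell(t)=\pi\chi(t/w_\ell)/(m_\ell w_\ell)$. Different pulses do not overlap, so for $0\leq\nu\leq p-1$,
\begin{equation}\label{eq:weak}
\big|\partial_t^\nu(\Delta^{(\infty)}-\Delta_c)\big|\leq\frac{\pi\max|\chi^{(\nu)}|}{w_*^{\nu+1}}\,4^{-(p-1-\nu)k_0}.
\end{equation}
The same bound holds for every $\Delta^{(\ell)}$. The construction below shows that $\Delta^{(\ell+1)}-\Delta^{(\ell)}$ consists only of pulses of level $\ell$. For $p\geq2$ their heights tend to zero, so $\Delta^{(\infty)}$ is a uniform limit of periodic drives and is therefore almost periodic.

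The proof uses only Eq.~\eqref{eq:C} and the bound $J$. The theorem thus holds as stated for any Hamiltonian with these two properties. This includes site-dependent Rabi frequencies and PXP models on lattices of any dimension, with $J$ adjusted to the coordination number.

\section{Revivals from arbitrary initial states}\label{s:revivals}

\subsection{Fock states}

Start from any Fock state $\ket{s}$, such as the N\'eel or the polarized state. Let $\Pi_R$ project onto its configuration in a region $R$, and define the local fidelity $F_R(t)=\|\Pi_RU(t)\ket{s}\|^2$. When $R$ is the whole chain, this is the usual fidelity. Property (D3), applied to $\Pi_R-1/2$, gives $\|W^\dagger\Pi_RW-\Pi_R\|\leq a_\ell|R|$. Since $\Pi_R\ket{s}=\ket{s}$, it follows that $\|(1-\Pi_R)W\ket{s}\|\leq a_\ell|R|$. The factor $e^{i\theta\Nop}$ commutes with $\Pi_R$, and hence
\begin{equation}\label{eq:fidelity}
F_R(MT_\ell)\geq1-(a_\ell|R|)^2\quad\text{for all }M.
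\end{equation}
For $\ell=0$, every Fock state revives locally after every carrier period, forever. At higher levels the revivals are rarer and more accurate. Once $a_\ell N\ll1$, the whole wave function revives at all multiples of $T_\ell$.

In the same way, for any initial state, $\langle n_j\rangle$ differs from its initial value by at most $a_0$ at all times $MT_0$. The approximate conservation of $\Nop$ that characterizes the Type-2 regime thus becomes permanent.

\subsection{General states and periodic drives}

At the times $T_\ell$ there is no residual rotation. Part (b) and (D3) give, for any initial state and any $O$ supported on $R$,
\begin{equation}
|\langle O\rangle_{T_\ell}-\langle O\rangle_0|\leq2\epsilon_\ell|R|\,\|O\|.
\end{equation}
The right side tends to zero as $\ell\to\infty$. Every state therefore recurs to arbitrary local accuracy, at times that do not depend on $N$.

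Under the strictly periodic drive $\Delta^{(\ell)}$, the error after $M$ periods is at most $M\epsilon_\ell$ by (D1). Its revivals last for a time of order at least $T_\ell/\epsilon_\ell$, which grows without bound while the amplitude obeys Eq.~\eqref{eq:weak}. Given $\epsilon<\epsilon_1$, take the first level with $\epsilon_\ell\leq\epsilon$. Then $k_{\ell-1}<2\sqrt{\log_2(1/\epsilon)}$, and Eq.~\eqref{eq:period} below gives
\begin{equation}
T_\ell\leq T_0\,2^{8(p+1)\sqrt{\log_2(1/\epsilon)}}.
\end{equation}
The required period grows more slowly than any power of $1/\epsilon$.

\subsection{Entanglement entropy}

We use the small incremental entangling theorem~\cite{SIE}. It states that a term $E_Z$ straddling a cut changes the entanglement entropy of any pure state at a rate at most $c\|E_Z\|\ln D$. Here $c$ is a universal constant, and $D\leq2^{|Z|}$ is the smaller Hilbert space dimension of the two parts of $Z$.

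A connected set that straddles the boundary of an interval $R$ contains one of its two end sites. Since $|Z|\leq e^{|Z|/2}$, the total rate is at most $2c\|E\|_{1/2}$. On-site rotations create no entanglement, and a fraction of a period adds at most $JT_0$ to the bound in Eq.~\eqref{eq:forever}. For any initial product state, we conclude that
\begin{equation}
S_R(MT_0)\leq2c\,a_0,\qquad S_R(t)\leq2c\,(a_0+JT_0),
\end{equation}
for all $M$, $t$, $N$ and all intervals $R$.

\section{Construction of the drive}\label{s:construction}

\subsection{Mirror images and weak pulses}

A \emph{waveform} $A$ is a function $\Delta(t)$ on a finite interval $[0,T]$. It has a propagator $U[A]$ and an area $\theta=\int_0^TA\,dt$. The rotating-frame propagator $W[A]=e^{-i\theta\Nop}U[A]$ is generated by
\begin{equation}\label{eq:K}
K(t)=e^{-i\theta(t)\Nop}\Hp e^{i\theta(t)\Nop},\qquad\|K(t)\|_2\leq J,
\end{equation}
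where $\theta(t)=\int_0^tA$. We say that $A$ has error $\err_\kappa(A)\leq a$ if $d_\kappa(W[A])\leq a$. We use three operations on waveforms.

\emph{Concatenation.} Let $A\cdot A'$ denote $A$ followed by $A'$. Then $W[A\cdot A']=e^{-i\theta\Nop}W[A']e^{i\theta\Nop}W[A]$, where $\theta$ is the area of $A$. Errors therefore add, by (D1).

\emph{Mirror image.} Define $A^\sharp(t)=-A(T-t)$. The inverse of $U[A]$ is generated by $-\Hp+A(T-t)\Nop$. Conjugating with $C$ and using Eq.~\eqref{eq:C}, we obtain the exact identity
\begin{equation}\label{eq:mirror}
U[A^\sharp]=C\,U[A]^{-1}C.
\end{equation}
This is the time-dependent form of the symmetry behind the kicked echo~\cite{Bluvstein,Maskara}. By (D1), $A^\sharp$ has the same error as $A$. Note that $(A\cdot A')^\sharp=A'^\sharp\cdot A^\sharp$.

\emph{Weak pulse.} Add to $A$ a pulse $g$ of one sign and area $\alpha$, supported in $[0,w]$, with $Jw\leq1/8$. Appendix~\ref{a:norms} shows that
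\begin{equation}\label{eq:pulse}
U[A+g]=U[A]\,e^{i\alpha\Nop}V,\qquad d_1(V)\leq60Jw|\alpha|.
\end{equation}
The pulse thus raises $\err_\kappa$ by at most $60Jw|\alpha|$ for $\kappa\leq1$. By taking mirror images, the same holds for a pulse at the end of a waveform. Reference~\cite{Koyluoglu} noted that a kick applied when an ideal echo refocuses couples to the bare operator $\Nop$. What matters here is that the error is proportional to both the area and the width. Spreading an area $\pi$ over many narrow pulses makes their total error small, without requiring a large amplitude.

\subsection{One level of the recursion}

Let $\kappa_\ell=(1+2^{-\ell})/2$. We construct waveforms $Q_\ell$ of duration $T_\ell$ such that
\begin{equation}\label{eq:induction}
Q_\ell^\sharp=Q_\ell,\qquad\err_{\kappa_\ell}(Q_\ell)\leq4^{-(p+1)k_\ell}.
\end{equation}
The first condition implies zero area, so $W[Q_\ell]=U[Q_\ell]$. We take $Q_0$ to be one period of the carrier, for which Eq.~\eqref{eq:induction} holds by assumption. Now suppose that $Q=Q_\ell$ has been built, and abbreviate $k=k_\ell$, $m=m_\ell$ and $g=g_\ell$.

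The first step is to assemble a $\pi$ pulse,
\begin{equation}
B=Q\cdot\underbrace{(Q+g)\cdots(Q+g)}_{m\text{ times}}.
\end{equation}
Its area is $\pm\pi$, so $U[B]=CG$ with $G=W[B]$. The $m+1$ copies of $Q$ contribute an error of at most $2\cdot4^{-k}$. The pulses contribute at most $60\pi Jw_\ell\leq4^{-k}$. Hence
\begin{equation}\label{eq:eta}
d_{\kappa_\ell}(G)\leq\eta=3\cdot4^{-k}.
\end{equation}

The second step cancels the effect of $G$ to order $k$. Set $L_1=B\cdot B$. If $L_i=B\cdot L_i'$, define
\begin{equation}
L_{i+1}=B\cdot L_i^\sharp\cdot L_i'.
\end{equation}
In words, we insert the mirror image of the sequence just after its first block. For example, $L_2=B\cdot B^\sharp\cdot B^\sharp\cdot B$. The sequence $L_i$ consists of $2^i$ blocks $B$ or $B^\sharp$, and it begins with $B$.

Write $U_i=U[L_i]$, so that $U[L_i']=U_iG^{-1}C$. Equation~\eqref{eq:mirror} then gives
\begin{equation}\label{eq:commutator}
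U_{i+1}=(U_iG^{-1}C)(CU_i^{-1}C)(CG)=U_iG^{-1}U_i^{-1}G.
\end{equation}
We have produced an exact group commutator, although the drive has no access to backward evolution.

We estimate it by using (D2) with $\delta=2^{-\ell-2}/k$ at each step. Since $2^\ell=k/k_0$ and $k\geq k_0\geq13$,
\begin{equation}
\frac{32\eta}{\delta}=\frac{384k^2}{k_0}\,4^{-k}\leq2^{-k}.
\end{equation}
In particular $2\eta\leq\delta/16$, as (D2) requires. Starting from $d_{\kappa_\ell}(U_1)=d_{\kappa_\ell}(CGCG)\leq2\eta$, we find by induction on $i\leq k$ that
\begin{equation}
d_{\kappa_\ell-(i-1)\delta}(U_i)\leq2\eta\,2^{-k(i-1)}.
\end{equation}
The total decrease of $\kappa$ is less than $k\delta=\kappa_\ell-\kappa_{\ell+1}$.

Finally, we set
\begin{equation}
Q_{\ell+1}=L_k\cdot L_k^\sharp.
\end{equation}
This waveform equals its mirror image and has the duration $T_{\ell+1}$ given in Eq.~\eqref{eq:params}. Its error obeys
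\begin{equation}\label{eq:gain}
\err_{\kappa_{\ell+1}}(Q_{\ell+1})\leq4\eta\,2^{-k(k-1)}\leq2^{-k^2}.
\end{equation}
Because $k\geq4(p+1)$ and $k_{\ell+1}=2k$, this is at most $4^{-(p+1)k_{\ell+1}}$. The induction \eqref{eq:induction} is complete.

Let $\Delta^{(\ell)}$ be the periodic repetition of $Q_\ell$. Since $Q_\ell^\sharp=Q_\ell$, the waveform $Q_{\ell+1}$ is a repetition of $Q_\ell$ with at most one new pulse at each interior junction. No pulse is placed at either end of $Q_{\ell+1}$, so a junction that has received a pulse never receives another. Also, $Q_{\ell+1}$ begins with an unmodified copy of $Q_\ell$, so the $Q_\ell$ are initial segments of a single drive $\Delta^{(\infty)}$. This proves part (a).

From $T_{\ell+1}/T_\ell\leq2^{(2p+2)k_\ell}$ we obtain
\begin{equation}\label{eq:period}
\log_2(T_{\ell+1}/T_0)\leq4(p+1)k_\ell.
\end{equation}
Together with Eq.~\eqref{eq:gain} and $\kappa_\ell\geq1/2$, this proves part (b).

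\subsection{Absence of error accumulation}

Fix $\ell$. For $l\geq\ell$, consider the initial segments of $Q_l$ whose duration is a multiple of $T_\ell$ and less than $T_l$. We claim that each has error $\err_{1/2}$ at most
\begin{equation}\label{eq:beta}
\beta_l=\sum_{i=\ell}^{l-1}6\cdot2^{-k_i}.
\end{equation}
For $l=\ell$ the only such segment is empty.

A segment of $Q_{l+1}$ of this kind consists of complete copies of $Q_l$, followed by one such segment of $Q_l$, with pulses of level $l$ at the ends of these pieces. Each pulse is included entirely or not at all, because no pulse straddles a multiple of $T_0$. The complete copies and the pulses all come from the $2^{k_l+1}$ blocks $B$ or $B^\sharp$ of $Q_{l+1}$. By the count that gave Eq.~\eqref{eq:eta}, they contribute at most $2^{k_l+1}\cdot3\cdot4^{-k_l}=6\cdot2^{-k_l}$ in total. The last piece contributes at most $\beta_l$, which proves the claim.

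Every time $MT_\ell$ is less than $T_l$ for some $l$, and $\beta_l\leq8\cdot2^{-k_\ell}$ for all $l$. This proves part (c) and completes the proof of the theorem.

\section{Cosine and square pulse drives}\label{s:cosine}

By Eq.~\eqref{eq:K}, any carrier has $d_1(U_c(T_0))\leq JT_0$, so the threshold is met at sufficiently high frequency. A better bound holds at the freezing points, where $\int_0^{T_0}e^{i\theta(t)}dt=0$~\cite{Mukherjee1,Dutta}. There the first-order Floquet Hamiltonian vanishes, and Appendix~\ref{a:norms} gives
\begin{equation}\label{eq:freezing}
d_1\big(U_c(T_0)\big)\leq8(JT_0)^2\qquad(JT_0\leq1/8).
\end{equation}

\subsection{Cosine drive}

After a shift by a quarter period, the cosine drive without static detuning is $\Delta_c=\Delta_m\sin\omega t$, which is odd. Its freezing points are the zeros of the Bessel function $\mathcal J_0(\Delta_m/\omega)$. At such a point, and for large $\omega$, take $J=3e^6\Omega$ and let $k_0$ be the largest integer with $8(JT_0)^2\leq4^{-(p+1)k_0}$. Then $w_*=T_0$, and Eq.~\eqref{eq:weak} becomes
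\begin{equation}
|\Delta^{(\infty)}-\Delta_c|\leq c_p\,\Omega\,(\Omega/\omega)^{(p-3)/(p+1)},
\end{equation}
where $c_p$ depends only on $p$ and $\chi$. For $p\geq4$, a smooth correction much weaker than the Rabi frequency is enough to stop heating forever.

A waveform $A$ that is not odd, such as a cosine with static detuning, can be replaced by the odd carrier $A\cdot A^\sharp$. This at most doubles its error.

\subsection{Square pulse drive}

Let $\Delta_c=\Lambda$ in the first half of the period and $-\Lambda$ in the second, at the freezing point $\Lambda T_0=4\pi$. Take $p=1$, and let $g_\ell=-2\Lambda$ on the interval $[0,s_\ell]$, where
\begin{equation}
s_\ell=\frac{\pi}{2\Lambda m_\ell}=4^{-k_\ell}\,\frac{T_0}{8}.
\end{equation}
Above threshold $w_*=T_0$, so $s_\ell\leq w_\ell$ as required. This pulse delays an edge of the square wave by $s_\ell$, and its mirror image advances an edge by $s_\ell$. The corrected drive therefore takes only the values $\pm\Lambda$, and its plateaus all last nearly $T_0/2$. A slight retiming of the edges gives all the results of Sec.~\ref{s:revivals}.

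With $k_0=13$, Eqs.~\eqref{eq:threshold} and \eqref{eq:freezing} show that $\Lambda\geq3\times10^{12}\,\Omega$ suffices. This number comes from crude estimates that we have not optimized. Its significance is that it is independent of system size and of time.

\section{Relation to quantum many-body scars}\label{s:scars}

The two carriers above keep a Fock state close to its initial configuration throughout. We now show that the large oscillation of the N\'eel state can also be made permanent, which is the behavior associated with Type-1 driving in Ref.~\cite{Hudomal}.

Fix any $\tau>0$ and let $T_0=4\tau$. The carrier has a pulse of area $\pi$ and width $u\leq\tau$ centered at $\tau$, its mirror image centered at $3\tau$, and is zero elsewhere. The pulse can have any shape, and in particular it can be smooth. In the limit $u\to0$ this is the kicked echo~\cite{Maskara,Koyluoglu}. The system then evolves under $\Hp$ for an effective time
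\begin{equation}
\tilde t(t)=\int_0^tf(t')\,dt',
\end{equation}
where $f$ has period $4\tau$ and equals $-1$ on $(\tau,3\tau)$ and $+1$ on the rest of the period. Thus $\tilde t$ is a triangular wave between $-\tau$ and $\tau$.

Appendix~\ref{a:orbit} shows that $d_1(U_c(T_0))\leq4\Gamma\Omega u$, where $\Gamma\geq1$ depends only on $\Omega\tau$. The threshold is therefore met at a nonzero width, independent of $N$, namely when $4\Gamma\Omega u\leq4^{-(p+1)k_0}$. The same appendix shows that, under the corrected drive,
\begin{equation}\label{eq:orbit}
\Big|\langle n_j\rangle^{\rm driven}_{t}-\langle n_j\rangle^{\rm undriven}_{\tilde t(t)}\Big|\leq21\,\Gamma\,2^{-k_0}.
\end{equation}
This holds for every initial Fock state, every site, every $N$ and \emph{all} $t\geq0$. The right side can be made as small as desired by choosing $k_0$, and then $u$, once and for all.

For a Fock state, Eq.~\eqref{eq:C} makes the undriven density an even function of time. Now take the N\'eel state, with $\tau$ equal to half of its bare revival period. The driven density retraces the first half-oscillation of the undriven model, forward and backward, without decay. It oscillates at the bare scar frequency and with the undriven first-cycle amplitude, up to the error in Eq.~\eqref{eq:orbit}.

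Scarring determines what is repeated here, namely a coherent exchange of the two N\'eel orders. The infinite lifetime itself comes from Eq.~\eqref{eq:C} and is shared by all Fock states.

\section{Conclusions}\label{s:conclusions}

We have shown that a bounded, spatially uniform modulation of the chemical potential can sustain revivals in the PXP model for infinite time, uniformly in system size. Compared with the inhomogeneous protocol of Ref.~\cite{Hudomal}, the drive needs no site addressing and no knowledge of the initial state, and it is not limited by a prethermal time scale. Compared with the exact echoes~\cite{Bluvstein,Maskara,Banerjee}, it needs neither infinite amplitude nor control of the Rabi coupling.

The waveform need not be tuned to $\Omega$, since one choice works for all $\Omega$ below a maximum value. For drives with this property a residual error is unavoidable. Appendix~\ref{a:exact} shows that an integrable waveform can revive a Fock state exactly only at isolated values of $\Omega$.

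The result has several limitations. Infinite lifetime is proved for a finely tuned, almost periodic drive, while for strictly periodic drives we prove only arbitrarily long lifetime. The pulses become arbitrarily weak, but their areas and timing must be exact. Terms that commute with $C$, such as the van der Waals tail of the Rydberg interaction, violate Eq.~\eqref{eq:C} and are not corrected. Our threshold is also far from the moderate parameters of the Type-1 peaks in Ref.~\cite{Hudomal}, and we make no claim about the lifetime at those parameters.

It would be interesting to know whether a threshold is really necessary, or whether an arbitrarily weak modulation can reverse the dynamics of an infinite chain. The optimal decay of the error with the period is also open. On the practical side, the first few sequences $L_i$ are short and can be built from ordinary finite-width $\pi$ pulses. Testing them numerically at experimental amplitudes is a natural next step.

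\appendix

\section{Local norm estimates}\label{a:norms}

For (D1), a product is generated by running two generators in succession, and an inverse by running a generator backward with the opposite sign. Conjugation by $e^{i\theta\Nop}$ preserves the support and norm of each term. For (D3), we integrate $\partial_s(W^\dagger OW)=iW^\dagger[E,O]W$ and use $\|[E,O]\|\leq2|R|\,\|E\|_0\|O\|$.

The remaining estimates rest on a standard bound for conjugation (cf.\ Ref.~\cite{Abanin}), which we derive with explicit constants. Decompose $i[E,F]$ by assigning $i[E_Y,F_Z]$ to the connected set $Y\cup Z$ whenever $Y$ and $Z$ overlap. Let $0<\delta\leq\kappa$. In the norm $\|\cdot\|_{\kappa-\delta}$ at site $j$, the terms with $j\in Y$ contribute at most
\begin{equation}
2\sum_{Y\ni j}|Y|e^{(\kappa-\delta)|Y|}\|E_Y\|\,\|F\|_\kappa\leq\frac{2}{e\delta}\|E\|_\kappa\|F\|_\kappa.
\end{equation}
The terms with $j\in Z$ obey the same bound. Hence $\|[E,F]\|_{\kappa-\delta}\leq4\|E\|_\kappa\|F\|_\kappa/(e\delta)$.

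Suppose that $d_\kappa(V)\leq a$, and expand $VFV^\dagger$ in time-ordered nested commutators. In the term of order $q$, lower $\kappa$ by $\delta/q$ at each commutator. The norm of this term is then at most
\begin{equation}
\Big(\frac{4q}{e\delta}\Big)^q\frac{a^q}{q!}\,\|F\|_\kappa\leq\Big(\frac{4a}{\delta}\Big)^q\|F\|_\kappa.
\end{equation}
For $a\leq\delta/8$, summing over $q\geq1$ gives
\begin{equation}\label{eq:conj}
\|VFV^\dagger-F\|_{\kappa-\delta}\leq\frac{8a}{\delta}\|F\|_\kappa.
\end{equation}
In particular, $\|VFV^\dagger\|_{\kappa-\delta}\leq2\|F\|_\kappa$.

\emph{Proof of (D2).} Let $Y(s)$ run from the identity to $W^{-1}$, with a generator satisfying $\int\|E\|_\kappa ds\leq b$. The path $Y^{-1}VYV^{-1}$ runs from the identity to $WVW^{-1}V^{-1}$. Differentiating shows that its generator is $Y^{-1}(VEV^{-1}-E)Y$. Apply Eq.~\eqref{eq:conj} to $V$ and then to $Y^{-1}$, each time with $\delta/2$ in place of $\delta$. The generator has $\|\cdot\|_{\kappa-\delta}$ norm at most $2(16a/\delta)\|E\|_\kappa$, and integration gives Eq.~\eqref{eq:D2}.

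\emph{Proof of Eq.~\eqref{eq:pulse}.} Let $U(t)$ and $U'(t)$ be the propagators of $A$ and $A+g$. The operator $U^\dagger U'$ is generated by $-g(t)U^\dagger\Nop U$. Write $U^\dagger\Nop U=\Nop+D(t)$. The rotation $e^{i\theta(t)\Nop}$ drops out of this expression, so Eqs.~\eqref{eq:K} and \eqref{eq:conj} apply with $\kappa=2$ and $\delta=1$. Since $\|\Nop\|_2=e^2$, they give
\begin{equation}
\|D(t)\|_1\leq8e^2Jw\leq60Jw,\qquad t\leq w.
\end{equation}
Now put $U^\dagger U'=e^{i\alpha(t)\Nop}V(t)$ with $\alpha(t)=\int_0^tg$. Then $V$ is generated by $-g\,e^{-i\alpha(t)\Nop}De^{i\alpha(t)\Nop}$. Hence $d_1(V(t))\leq60Jw|\alpha|$ at all times, including times during the pulse.

\emph{Proof of Eq.~\eqref{eq:freezing}.} Let $W_\lambda(t_2,t_1)$ be the propagator of $\lambda K(t)$. As $\lambda$ runs from $0$ to $1$, the operator $W_\lambda(T_0,0)$ runs from the identity to $U_c(T_0)$. Its generator with respect to $\lambda$ is
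\begin{equation}
\int_0^{T_0}W_\lambda(T_0,t)\,K(t)\,W_\lambda(T_0,t)^\dagger\,dt.
\end{equation}
Each term of $K(t)$ is linear in $e^{\pm i\theta(t)}$, so at a freezing point $\int_0^{T_0}K\,dt=0$. Subtract this integral and apply Eq.~\eqref{eq:conj} with $\kappa=2$ and $\delta=1$. The generator then has $\|\cdot\|_1$ norm at most $8(JT_0)^2$.

\section{Trajectory under the corrected echo}\label{a:orbit}

Here $\Omega\tau$ need not be small, so we use the Lieb--Robinson bound~\cite{NS,HK}. Let $O$ be Hermitian and supported on at most three consecutive sites, and let $O(t)=e^{it\Hp}Oe^{-it\Hp}$. For a finite-range Hamiltonian the bound holds with any spatial decay rate, and we choose the rate $3$. There are thus numerical constants $c_0$ and $v$ such that
\begin{equation}
\|[O(t),O']\|\leq c_0\|O\|\,\|O'\|\,e^{v\Omega|t|-3r}
\end{equation}
for every $O'$ supported at distance at least $r$ from $O$.

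Averaging $O(t)$ over all unitaries outside the $r$-neighborhood of its support gives a local approximation with error at most $c_0\|O\|e^{v\Omega|t|-3r}$~\cite{BHV}. Taking differences of successive approximations, we obtain for $|t|\leq\tau$
\begin{equation}\label{eq:LR}
O(t)=\sum_{r\geq0}O_r,\qquad\|O_r\|\leq\gamma e^{-3r}\|O\|.
\end{equation}
Here $O_r$ is supported on an interval of at most $3+2r$ sites, and $\gamma\geq1$ is an increasing function of $\Omega\tau$. We set $\Gamma=\gamma\sum_{r\geq0}(3+2r)e^{3-r}$.

For the carrier of Sec.~\ref{s:scars} and $0\leq t\leq T_0$, write
\begin{equation}
U_c(t)=e^{i\theta(t)\Nop}e^{-i\tilde t\Hp}\,Y(t).
\end{equation}
The generator of $Y$ is $e^{i\tilde t\Hp}(K-f\Hp)e^{-i\tilde t\Hp}$. It vanishes outside the two pulses, whose total duration is $2u$. During them, $K-f\Hp$ is a sum of three-site terms of norm at most $2\Omega$, one for each site. By Eq.~\eqref{eq:LR}, the generator has $\|\cdot\|_1$ norm at most $2\Omega\Gamma$, and so $d_1(Y(t))\leq4\Gamma\Omega u$. Since $U_c(T_0)=Y(T_0)$, this is the bound quoted in Sec.~\ref{s:scars}.

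Now consider the corrected drive at a time $t=MT_0+t'$, with $0\leq t'\leq T_0-w_0$. The only pulse that can occur between $MT_0$ and $t$ is one that starts at $MT_0$. Combining Eqs.~\eqref{eq:forever} and \eqref{eq:pulse} with the factorization above, and using (D1), we find
\begin{equation}
U(t)=e^{i\theta_1\Nop}\,e^{-i\tilde t\Hp}\,Y'\,e^{i\theta_2\Nop}
\end{equation}
for some angles $\theta_1$ and $\theta_2$, where
\begin{equation}
d_{1/2}(Y')\leq4\Gamma\Omega u+4^{-k_0}+a_0\leq10\cdot2^{-k_0}.
\end{equation}
The first rotation commutes with $n_j$, and the last only multiplies a Fock state by a phase. Apply Eq.~\eqref{eq:LR} to $O=n_j$, and apply (D3) to each $O_r$. The left side of Eq.~\eqref{eq:orbit} is then at most $20\,\Gamma\,2^{-k_0}$.

It remains to cover the last interval of length $w_0$ in each period. Since $\|[H(t),n_j]\|\leq\Omega$, both densities in Eq.~\eqref{eq:orbit} change at a rate at most $\Omega$. This adds at most $2\Omega w_0\leq2^{-k_0}$ to the bound and proves Eq.~\eqref{eq:orbit}.

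\section{Absence of exact revivals}\label{a:exact}

Fix $N\geq3$, a time $T>0$, a waveform with $\int_0^T|\Delta|\,dt<\infty$, and a Fock state $\ket{s}$ that respects the blockade. We show that $F(\Omega)=|\bra{s}U(T)\ket{s}|^2$ equals one only at isolated values of $\Omega$. A related failure of exact control is known for ensembles of single spins~\cite{BCR}.

The Dyson series shows that $F$ is real analytic in $\Omega$, so it suffices to show that $F$ is not identically one. Write $\Hp=\Omega H_1$, let $\Pi_E$ be the spectral projectors of $H_1$, and set $\Nop_d=\sum_E\Pi_E\Nop\Pi_E$. In the interaction picture of $\Hp$, the generator is
\begin{equation}
-\Delta(t)\,e^{i\Omega H_1t}\Nop e^{-i\Omega H_1t}.
\end{equation}
By the Riemann--Lebesgue lemma, its integral from $0$ to $t$ converges to $-\theta(t)\Nop_d$ as $\Omega\to\infty$, uniformly in $t\leq T$.

Two generators $H_a$ and $H_b$ have propagators that differ in norm by at most $\sup_t\|\int_0^t(H_a-H_b)\|$ times $1+\int_0^T(\|H_a\|+\|H_b\|)$, as one integration by parts shows~\cite{Burgarth}. Therefore, as $\Omega\to\infty$,
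\begin{equation}
\bra{s}U(T)\ket{s}-\sum_Ec_Ee^{-i\Omega ET}\to0,
\end{equation}
where $c_E=\bra{s}\Pi_Ee^{i\theta(T)\Nop_d}\Pi_E\ket{s}$. The average of $F$ over $[0,\Omega]$ consequently tends to
\begin{equation}
\sum_E|c_E|^2\leq\sum_E\|\Pi_E\ket{s}\|^4.
\end{equation}
The right side is less than one unless $\ket{s}$ is an eigenstate of $H_1$. It is not an eigenstate, because $\bra{s}H_1\ket{s}=0$ while at least one atom is free to flip. Hence $F$ is not identically one.

\end{document}
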